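\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathcal R}
\newcommand{\curr}{\mathit{curr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\uu}{\mathbf u}
\newcommand{\PS}{\textsc{PSpace}}
\newcommand{\ES}{\textsc{ExpSpace}}

\title{Sequence Theories with Registers:\\ The Boundary of Decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Sequence Theories with Registers}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Sequence theories extend word equations to letters drawn from an element
theory. Je\.z, Lin, Markgraf and R\"ummer proved that such equations are
decidable with parametric automata as regular constraints, and undecidable with
register automata. They asked whether fragments such as single-use automata
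recover decidability, and what the complexity is over linear integer
arithmetic. We answer both questions. Over every decidable element theory, one
may add all deterministic register automata that compare registers by equality
and a linear order and whose languages are \emph{locally bounded}. This covers
single-use automata, and in particular sortedness. For equality comparisons the
condition is exact: a class of deterministic register languages with a few basic
closure properties has decidable constraints if and only if all its members are
locally bounded. Single-use constraints over linear integer arithmetic, and over
the real field, are \ES-complete, and \PS-complete for every fixed number of
registers, including zero.
\end{abstract}

\section{Introduction}

Verification conditions for programs on lists combine concatenation with
properties of the list elements. Over a finite alphabet, the basic decidable
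logic for this purpose consists of word equations with regular constraints, and
it is \PS-complete~\cite{Pla,DGH}. Over an infinite alphabet one must first
choose what a regular constraint is, and decidability depends on this choice.

Je\.z, Lin, Markgraf and R\"ummer~\cite{JLMR} chose \emph{parametric automata}
(PAs), whose guards are formulas of an element theory $T$ in the current letter
and some global parameters. Their main theorem gives decidability of equations
with PA constraints. The complexity is \ES{} when $T$ is in \PS, and \PS{} for
Linear Real Arithmetic (LRA). Earlier, Furia~\cite{Fur} had treated integer
sequences by a unary encoding. Later work includes Parikh images of parametric
languages~\cite{HJL} and a straight-line logic for sequences of
strings~\cite{Hu}. Length constraints cannot be added: a recent
preprint~\cite{Gam} shows that they are undecidable already over two letters.

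\paragraph{Constraints with registers.}
A PA can relate two letters only through its parameters, so it cannot say that a
sequence is sorted, or that neighbouring letters differ. Register
automata~\cite{KF,SRA} are the usual remedy, but together with equations they
are undecidable~\cite{JLMR}. The conclusion of~\cite{JLMR} asks whether other
fragments are decidable, and suggests the single-use automata of Boja\'nczyk and
Stefa\'nski~\cite{BS}. It also asks for the exact complexity of PA constraints
over Linear Integer Arithmetic (LIA).

\paragraph{Contributions.}
We call a language \emph{locally bounded} if the products of any $n$ fixed words
lead to a number of residuals that is bounded in terms of $n$. Languages of PAs
and of single-use automata are of this kind. We prove the following.
\begin{enumerate}
\item[(i)] \emph{Decidability.} Equations with locally bounded deterministic
register automata are decidable exactly when emptiness of register automata with
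the same tests is decidable (Theorem~\ref{thm:transfer}). This holds for every
decidable $T$ when registers are compared by equality and a linear order
(Theorem~\ref{thm:dec}).
\item[(ii)] \emph{Complexity.} The \ES{} bound of~\cite{JLMR} survives the
addition of single-use automata with equality comparisons. Over LIA, LRA and the
real field we obtain tight bounds, also with order comparisons
(Theorem~\ref{thm:complexity}). In particular, the original problem over LIA is
\PS-complete.
\item[(iii)] \emph{Optimality.} With equality comparisons, \emph{every}
deterministic register language that is not locally bounded generates an
undecidable logic under a few basic operations. These operations preserve local
boundedness, so we obtain the largest decidable class closed under them
(Theorem~\ref{thm:dichotomy}). Nondeterministic single-use automata are also
undecidable (Theorem~\ref{thm:nondet}).
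\end{enumerate}
The reduction in~\cite{JLMR} merges letters that satisfy the same guards, which
is unsound in the presence of registers. We instead use the defect theorem to
cut a solution into boundedly many \emph{words}, and let these words play the
role of letters. For (iii) we show that an automaton that is not locally bounded
can permute arbitrarily many configurations in an arbitrary way.

\paragraph{Organization.}
Section~\ref{sec:ex} gives an example and Section~\ref{sec:models} the
definitions. Sections~\ref{sec:solve}, \ref{sec:su} and~\ref{sec:undec} contain
results (i), (ii) and (iii), respectively. Section~\ref{sec:concl} lists what
remains open. Proofs omitted from the main text are in the appendix.

\section{Motivating Example}\label{sec:ex}

Two correct procedures that search for a key $p$ in a strictly increasing list
must return the same position. This amounts to the unsatisfiability of
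\[
 \mathbf l=\x\,p\,\y\ \wedge\ \mathbf l=\x'p\,\y'\ \wedge\
 \mathrm{Inc}(\mathbf l)\ \wedge\ \x\neq\x' ,
\]
where the disequation is removed by the usual case split on the first
difference.

The predicate $\mathrm{Inc}$ is not definable in the decidable logic
of~\cite{JLMR}. By Section~4 of that paper, every solution of a formula there
has a letter-to-letter image that is again a solution and uses boundedly many
letters. A long increasing sequence has no such increasing image. One register,
however, is enough: store the current letter in $r$, read the next one, test
$r<\curr$, and repeat. Each stored value is used only once. The formula
therefore lies in a fragment that we show to be in \PS, over the integers as
well as the reals.

\section{Models}\label{sec:models}

Fix a structure with universe $D$, where $|D|\ge2$, and let $T$ be its
quantifier-free theory with equality. Decidability and complexity of $T$ refer
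to satisfiability. \emph{Parameters} are uninterpreted constants, and $\pi$
denotes a valuation of them. A \emph{language} $L$ is a family of sets
$L_\pi\subseteq D^*$ that depends on finitely many parameters.

A \emph{constraint} is a conjunction of three kinds of conditions: equations
between concatenations of sequence variables and parameters; \emph{element
constraints}, which are quantifier-free formulas in the parameters; and
membership conditions $\x\in L(\A)$ for automata $\A$. A solution assigns values
to both the parameters and the variables. A concrete letter in an equation is
treated as a parameter fixed by an element constraint.

\paragraph{Register automata.}
A \emph{register automaton} has a finite set $Q$ of states, an initial state,
and registers $\curr,r_1,\dots,r_k$. We say that it has $k$ registers. Each
register holds an element of $D$ or is empty ($\bot$), and initially all are
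empty. Every state carries one of the following instructions, together with the
successor states.
\begin{itemize}
\item \textbf{read} moves the next input letter to $\curr$. If the input is
exhausted, it empties $\curr$ and goes to a second successor.
\item \textbf{if} $\varphi$ branches on a quantifier-free formula in the
registers and parameters. Atoms that mention an empty register are false.
\item $r_i:=r$ copies another register $r$, and $r_i:=\bot$ empties $r_i$.
\item \textbf{choose} branches nondeterministically.
\item \textbf{accept} and \textbf{reject} end the run.
\end{itemize}
A word is in $L_\pi(\A)$ if some run under $\pi$ finds the input exhausted and
later accepts. The automaton is \emph{nonempty} if $L_\pi(\A)\ne\emptyset$ for
some $\pi$, and \emph{deterministic} if it has no \textbf{choose}. A PA is a
register automaton with $k=0$. A \emph{single-use automaton} is a deterministic
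automaton in which $r_1,\dots,r_k$ are emptied whenever they are tested or
copied. This includes the one-way model of~\cite{BS} over the alphabet $D$, to
which the two-way model of that paper is effectively equivalent.

An atom is \emph{unary} if it mentions at most one register, counting $\curr$.
In an \emph{equality automaton} all other atoms have the form $r=r'$. These are
symbolic register automata~\cite{SRA} with parameters. An \emph{order automaton}
may also use $r<r'$, where $<$ is a fixed quantifier-free definable linear order
on $D$. The \emph{colour} of $d\in D$ under $\pi$ is the set of unary atoms of
the automaton that hold when their register contains $d$.

A \emph{configuration} consists of a \textbf{read} state and the contents of
$r_1,\dots,r_k$. We write $\val(c)\subseteq D$ for the set of values stored in
$c$, and $c\xrightarrow{u}c'$ if a run from $c$ consumes $u$ and is in $c'$ at
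its next \textbf{read}. A configuration is \emph{initial} if it can occur at the
first \textbf{read}, and \emph{final} if it can lead to acceptance when no input
is left. For deterministic automata we add a rejecting sink for runs that stop
or diverge prematurely, and write $c\cdot u$ for $c'$.

\paragraph{Locally bounded languages.}
Recall that $w^{-1}L_\pi=\{z: wz\in L_\pi\}$.

\begin{definition}
Let $\ind_L(n)$ be the supremum, over all $\pi$ and $u_1,\dots,u_n\in D^*$, of
\[
 \bigl|\{\,w^{-1}L_\pi : w\in\{u_1,\dots,u_n\}^*\,\}\bigr| .
\]
The language $L$, or an automaton for it, is \emph{locally bounded} if
$\ind_L(n)$ is finite for every $n$.
\end{definition}

If $|B|=n$ and $h:B^*\to D^*$ is a morphism, these residuals give a DFA for
$h^{-1}(L_\pi)$ with at most $\ind_L(n)$ states. For a PA we have
$\ind_L(n)\le2^{|Q|}$. For single-use automata we adapt a counting argument
from~\cite[Section~3.1]{BS}.

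\begin{lemma}\label{lem:export}
Let $\A$ be single-use. For all $\pi$ and $u$ there is a set $E_u\subseteq D$ of
size at most $|Q|k2^k$ such that $c\xrightarrow{u}c'$ implies
$\val(c')\subseteq\val(c)\cup E_u$. In particular, $\A$ is locally bounded.
\end{lemma}
\begin{proof}
Fix the state of $c$ and regard the contents of its registers as $k$ tokens.
Tokens are never duplicated, and a test that mentions a token destroys it. The
outcome of every other test is determined by $\pi$, $u$ and the earlier
outcomes. So the instruction sequences executed on $u$ form a binary tree with
at most $k$ branchings on each path. There are thus at most $2^k$ of them, and
each leaves at most $k$ letters of $u$ in the registers. Let $E_u$ collect these
letters over all states. Configurations reached by words in
$\{u_1,\dots,u_n\}^*$ store only values from $\bigcup_iE_{u_i}$, so apart from
the sink there are at most $|Q|(n|Q|k2^k+1)^k$ of them. \qed
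\end{proof}

Local boundedness goes beyond single use. For example, ``no $\#$-separated block
repeats its first letter'' is not a single-use property~\cite[Section~3]{BS}.
Its obvious automaton nevertheless has sets $E_u$ of size at most two.

\paragraph{Robust classes.}
A class of languages is \emph{robust} if it is closed under the following
operations, for every parameter $p$:
\begin{enumerate}
\item[(R1)] complement and intersection, taken for each $\pi$ separately;
\item[(R2)] the quotients $p^{-1}L$ and $Lp^{-1}$;
\item[(R3)] $L\mapsto\{w:\text{deleting all letters $p$ from $w$ gives a word of
}L\}$;
\item[(R4)] $L\mapsto L\,p\,D^*$ and $L\mapsto(D\setminus\{p\})^*p\,L$.
\end{enumerate}

\begin{lemma}\label{lem:closure}
The languages of deterministic equality automata form a robust class,
effectively, and so do the locally bounded ones among them. Every deterministic
register automaton can be complemented without introducing new atoms.
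\end{lemma}

\section{Solving Equational and Register Constraints}\label{sec:solve}

\subsubsection*{Prelude: Two facts about strings}
First, word equations over a finite alphabet with constraints given by NFAs are
solvable in \PS~\cite{Pla,DGH}. Second, we use the defect
theorem~\cite[Section~1.2]{Lot}: for every finite set $X$ of words there is a
set $Y$ with $|Y|\le|X|$ and $X\subseteq Y^*$ such that $Y$ generates $Y^*$
freely.

\subsubsection*{Reduction to emptiness}
Replace each parameter $p$ in an equation by a fresh variable, which a PA
constrains to be the one-letter word $p$. The equations now contain only
variables. Let $n$ be the number of variables, and let $B$ be an alphabet of
size $n$.

\begin{lemma}\label{lem:defect}
The solutions of the equations over $D$ are exactly the maps $h\circ\sigma$,
where $\sigma$ is a solution over $B$ and $h:B^*\to D^*$ is a morphism.
\end{lemma}
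\begin{proof}
Every such map is a solution. Conversely, apply the defect theorem to the values
of a solution $\mu$. Let $h$ map some $B'\subseteq B$ bijectively onto $Y$, and
define it arbitrarily on the other letters. Each $\mu(\x)$ equals
$h(\sigma(\x))$ for a unique $\sigma(\x)\in B'^*$. As $h$ is injective on
$B'^*$, the map $\sigma$ solves the equations. \qed
\end{proof}

The words $h(b)$ are not restricted by the equations, so an automaton can search
for them. A \emph{diagram} for $\A$ is an NFA $G$ over $B$ whose nodes are
labelled by configurations of $\A$ with formal \emph{names} in place of elements
of $D$. A pair $(\pi,h)$ \emph{realises} $G$ if the names can be given values so
that initial nodes become initial configurations, final nodes become final
configurations, and each $b$-edge from $c$ to $c'$ satisfies
$c\xrightarrow{h(b)}c'$. In that case $h(L(G))\subseteq L_\pi(\A)$.

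\begin{lemma}\label{lem:diagram}
Given an element constraint $\theta$ and finitely many automata $\A_j$ with
diagrams $G_j$, one can construct a register automaton $\R$ that is nonempty if
and only if some $(\pi,h)$ with $\pi\models\theta$ realises all $G_j$. Up to
renaming registers, its atoms are those of $\theta$ and of the $\A_j$, and
equalities of registers. It has polynomially many registers, its states are bit
strings of polynomial length, and the instruction of a state is computable in
polynomial time.
\end{lemma}
\begin{proof}
The automaton tests $\theta$, and then reads and stores one letter per name. It
verifies the initial and final nodes by simulating the $\A_j$ without consuming
input. It then treats the letters $b\in B$ in turn. For each $b$-edge of each
$G_j$ it starts a copy of $\A_j$, with private registers, in the source
configuration of the edge. It feeds the same input letters to all these copies.
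At a nondeterministically chosen moment it checks that every copy is in the
target configuration of its edge, testing emptiness of a register by
$\neg(r=r)$. The letters read in this phase form $h(b)$. A state of $\R$
consists of a program position and the states of the copies. \qed
\end{proof}

Let $\Gamma$ be a set of atoms that is closed under renaming registers and
contains all unary atoms and all equalities of registers. A
\emph{$\Gamma$-automaton} is a register automaton whose atoms lie in $\Gamma$.

\begin{theorem}\label{thm:transfer}
For every structure and every such $\Gamma$, if one of the following problems is
decidable, then all three are:
\begin{enumerate}
\item[(a)] emptiness of $\Gamma$-automata;
\item[(b)] satisfiability of constraints whose automata are PAs or locally
bounded deterministic $\Gamma$-automata;
\item[(c)] emptiness of single-use $\Gamma$-automata.
\end{enumerate}
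In (b), no bound on $\ind$ has to be supplied with the input.
\end{theorem}
\begin{proof}
\emph{From (a) to (b).} Consider first the following \emph{pattern problem}.
Given $\theta$, $\Gamma$-automata $\A_j$ and words $w_j$ over a finite alphabet,
are there $\pi\models\theta$ and a morphism $h$ with $h(w_j)\in L_\pi(\A_j)$ for
all $j$? Such a membership holds exactly when $(\pi,h)$ realises some diagram
that is a path spelling $w_j$ from an initial to a final node. Up to the choice
of names there are finitely many such diagrams. So the pattern problem is
decidable by Lemma~\ref{lem:diagram} and~(a).

Next we compute $\ind_L(n)$ when $L$ is given by a locally bounded deterministic
automaton. If $N$ residuals are reachable by products of $n$ words, then $N$ are
reachable by products of fewer than $N$ factors. Take new letters $z_{ij}$ for
$i<j\le N$. Then $\ind_L(n)\ge N$ holds if and only if there are
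$w_1,\dots,w_N\in B^{<N}$, a valuation $\pi$ and a morphism $h$ such that, for
all $i<j$, exactly one of $h(w_iz_{ij})$ and $h(w_jz_{ij})$ lies in $L_\pi$.
This is a finite disjunction of pattern problems for $L$ and its complement. We
increase $N$ until the test fails.

Now take a constraint with element constraint $\theta$ and memberships
$\x_j\in L(\A_j)$. We have computable bounds $N_j\ge\ind_{L(\A_j)}(n)$. Go
through all tuples $(M_j)_j$ of DFAs over $B$ in which $M_j$ has at most $N_j$
states. Whenever the equations have a solution over $B$ with
$\sigma(\x_j)\in L(M_j)$ for all $j$, compute one. This gives a finite set $S$
of solutions.

We claim that the constraint is satisfiable if and only if, for some
$\sigma\in S$, the pattern problem with $w_j=\sigma(\x_j)$ has a positive
answer. A positive answer gives the solution $h\circ\sigma$. Conversely, by
Lemma~\ref{lem:defect} a solution under $\pi$ has the form $h\circ\sigma'$. The
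languages $h^{-1}(L_\pi(\A_j))$ are recognised by one of our tuples, and
$\sigma'$ is a solution for this tuple. The solution $\sigma\in S$ chosen for it
satisfies $h(\sigma(\x_j))\in L_\pi(\A_j)$ for all $j$, as required.

\emph{From (b) to (c).} This follows from Lemma~\ref{lem:export}.

\emph{From (c) to (a).} We simulate a $\Gamma$-automaton $\A$ by a single-use
automaton that reads a description of a run. The simulator holds all registers
of $\A$, including $\curr$, in ordinary registers, and remembers in its state
which are empty. Before using a nonempty register $r$, it \emph{duplicates} it:
it reads a letter, rejects unless $\curr=r$, and loads $\curr$ into both $r$ and
a spare register. It then uses the spare. It resolves a \textbf{choose} by
reading two letters and testing their equality. In the same way it decides, at
each \textbf{read} of $\A$, whether the simulated input has ended or its next
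letter follows. The simulator is nonempty exactly when $\A$ is. \qed
\end{proof}

Emptiness over a fixed linear order with unary predicates was studied by
Segoufin and Toru\'nczyk~\cite{ST}. Here the predicates vary with $\pi$. The
standard method of well-quasi-orders~\cite{ACJT} handles all valuations at once.

\begin{lemma}\label{lem:higman}
If $T$ is decidable, then so is emptiness of equality automata and of order
automata.
\end{lemma}

Together with Theorem~\ref{thm:transfer}, this gives the promised extension of
the main theorem of~\cite{JLMR}.

\begin{theorem}\label{thm:dec}
Let $T$ be decidable. Satisfiability is decidable for constraints whose automata
are PAs or locally bounded deterministic equality or order automata. In
particular, single-use equality and order automata are allowed.
\end{theorem}

\section{Algorithm for Single-Use Constraints}\label{sec:su}

In LIA, atoms are linear inequalities and congruences with constant moduli, and
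numbers are written in binary. Over the real field, terms are written out using
$+$, $-$ and $\times$.

\begin{theorem}\label{thm:complexity}
Consider constraints whose automata are PAs or single-use automata.
\begin{enumerate}
\item[(a)] If $T$ is in \PS, then satisfiability with equality automata is in
\ES.
\item[(b)] Over LIA, LRA and the real field, satisfiability with order automata
is in \ES. It is in \PS{} for each fixed bound on the number of registers per
automaton.
\item[(c)] Over an infinite set with equality alone, satisfiability is \ES-hard.
It is \PS-hard without registers.
\end{enumerate}
\end{theorem}

The upper bounds need a quantitative form of Lemma~\ref{lem:higman}.

\begin{lemma}\label{lem:space}
Let $\R$ have at most $m$ registers and states of $m$ bits, with instructions
computable in space polynomial in $m$. Let its unary atoms have total size at
most $s$ up to renaming registers. Emptiness of $\R$ is decidable in space
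\begin{enumerate}
\item[(a)] polynomial in $m$ and $2^s$, if $\R$ is an equality automaton and $T$
is in \PS;
\item[(b)] polynomial in $m$ and $s$, if $\R$ is an order automaton over LIA,
LRA or the real field.
\end{enumerate}
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:complexity}(a) and (b)]
Let $s$ be the size of the input and let $k\le s$ bound the number of registers
per automaton. For each membership $\x_j\in L(\A_j)$, guess a diagram $G_j$ with
at most $s^32^k$ names and at most $s(s^32^k+1)^k$ nodes. Accept if both of the
following hold:
\begin{enumerate}
\item the equations have a solution $\sigma$ over $B$ with
$\sigma(\x_j)\in L(G_j)$ for all $j$;
\item the automaton $\R$ of Lemma~\ref{lem:diagram} is nonempty.
\end{enumerate}
If the algorithm accepts, then some $(\pi,h)$ satisfies the element constraint
and realises the diagrams, so $h\circ\sigma$ is a solution.

Conversely, write a solution as $h\circ\sigma$. Let $G_j$ consist of all
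configurations of $\A_j$ reachable by words in $h(B^*)$, with all valid edges
and all initial and final nodes. Use one name for each stored value. By
Lemma~\ref{lem:export}, or trivially for a PA, this diagram obeys the size
bounds. It is realised by $(\pi,h)$ and accepts $h^{-1}(L_\pi(\A_j))$, so both
tests succeed.

The diagrams have exponential size, and polynomial size for fixed $k$. The first
test takes space polynomial in their size. For the second we use
Lemma~\ref{lem:space}, noting that apart from $r=r$ the unary atoms of $\R$ are
those of the input. Savitch's theorem removes the guessing. \qed
\end{proof}

Part (c) is proved in the appendix. The case $k=0$ settles the complexity
question of~\cite{JLMR}.

\begin{corollary}
Equations with element constraints and PA constraints are \PS-complete over LIA,
and over the real field.
\end{corollary}

\section{Extensions and Undecidability}\label{sec:undec}

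\subsubsection*{Languages that are not locally bounded}
By \emph{satisfiability for a class} we mean the problem restricted to inputs
whose automata are deterministic equality automata with languages in that class.

\begin{theorem}\label{thm:dichotomy}
Let $T$ be decidable and let $L$ be the language of a deterministic equality
automaton. The following are equivalent:
\begin{enumerate}
\item[(a)] $L$ is locally bounded;
\item[(b)] there is $m\ge1$ such that $eu^mz\in L_\pi\iff eu^{2m}z\in L_\pi$ for
all $\pi$ and all $e,u,z\in D^*$;
\item[(c)] satisfiability is decidable for the least robust class containing
$L$.
\end{enumerate}
Hence, among the robust classes of such languages, the locally bounded languages
form the largest one with decidable satisfiability.
\end{theorem}

For the next two lemmas, fix a deterministic equality automaton $\A$ with $k$
registers whose language $L$ is not locally bounded. Then $D$ is infinite.

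Under a valuation $\pi$, two configurations are \emph{equivalent} if they accept
the same words. A \emph{renaming} is a colour-preserving permutation $\rho$ of
$D$. Renamings fix the initial configuration, preserve finality, and satisfy
$\rho(c\cdot u)=\rho(c)\cdot\rho(u)$. Every colour-preserving bijection between
finite subsets of $D$ extends to a renaming. So the number of configurations, or
of pairs of configurations, up to renaming is bounded independently of $\pi$.

A \emph{symmetric family} is a list of reachable, pairwise inequivalent
configurations of the form $c_i=c(\bar a,\bar x_i)$, for $1\le i\le t$. Here $c$
is a single configuration with formal names, for which the displayed values are
substituted. We require that all entries of $\bar a,\bar x_1,\dots,\bar x_t$ are
distinct, and that the tuples $\bar x_i$ have the same colours, coordinate by
coordinate.

\begin{lemma}\label{lem:perm}
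For every $t\ge2$ there are a valuation $\pi$ and a symmetric family
$c_1,\dots,c_t$ with the following property. For every permutation $\gamma$ of
$\{1,\dots,t\}$ there is a word $u$ with $c_i\cdot u=c_{\gamma(i)}$ for all $i$.
\end{lemma}
\begin{proof}
We look for a word that maps a symmetric family to a renamed copy of it. A
renaming of that word will then lead back in any order we wish.

Fix $n$ with $\ind_L(n)=\infty$ and an alphabet $B$ of size $n$. A \emph{chain},
for some $\pi$ and $h:B^*\to D^*$, is a sequence of reachable, pairwise
inequivalent configurations, each obtained from the previous one by reading some
$h(b)$. We label that step by $b$. There are arbitrarily long chains. Indeed,
the graphs of residuals have out-degree at most $n$ and unbounded size, so they
contain arbitrarily long shortest paths from the initial residual. The sink can
only be the last member of a chain, and we omit it. An interval of a chain is
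again a chain.

\emph{Step 1: values that persist.} Call $j$ \emph{frequent} if, for some
$\delta>0$, there are arbitrarily long chains with the following property: some
$j$-element set $K\subseteq D$ is contained in $\val(c)$ for at least a
$\delta$-fraction of the configurations $c$. The set $K$ may depend on the
chain. Zero is frequent, and no number above $k$ is. Let $j$ be the largest
frequent number, with corresponding $\delta$, chains and sets $K$.

There are boundedly many configurations up to renamings that fix $K$ pointwise.
After decreasing $\delta$, we may thus assume that in each of these chains a
$\delta$-fraction of the configurations contain $K$ and are related to each
other by such renamings. Call these configurations \emph{good}.

\emph{Step 2: configurations that share only $K$.} Put $m=2^k+1$ and
$\eta=\delta/(2m(k+1))$. Since $j+1$ is not frequent, there is $\ell\ge1/\eta$
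such that, in every chain of length $\ell$, every $(j+1)$-element set is
contained in fewer than $\eta\ell$ of the sets $\val(c)$.

Cut one of our long chains into disjoint \emph{windows} of length $\ell$. The
number of windows with at least $\delta\ell/2$ good configurations tends to
infinity with the length of the chain. In each such window, greedily select $m$
good configurations whose value sets pairwise intersect exactly in $K$. This is
possible, because a selected $c$ excludes only itself and the configurations
that contain $K\cup\{d\}$ for some $d\in\val(c)\setminus K$. Their number is at
most $1+k\eta\ell\le\delta\ell/(2m)$.

\emph{Step 3: uniform windows.} The numbers $\ell$ and $m$ do not depend on the
length of the chain. So each of the following three restrictions leaves
arbitrarily many windows, provided the chain is long enough.
\begin{enumerate}
\item Keep windows with the same labels and the same selected positions.
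\item Associate with a window the set of at most $mk$ values in its selected
configurations. The configurations of a chain are distinct, so only boundedly
many windows have the same set. The sunflower lemma~\cite{ER} says that a large
enough family of sets of bounded size has a large subfamily with all pairwise
intersections equal. Keep such a subfamily, and let $C\supseteq K$ be the common
intersection.
\item Keep windows that agree on which registers of which selected
configurations hold which elements of $C$.
\end{enumerate}
Take $t$ of the remaining windows. The set of registers that hold a value of
$D\setminus C$ in the $\alpha$-th selected configuration does not depend on the
window. Since $m>2^k$, this set is the same for two indices $\alpha<\beta$. Let
$c_i$ and $d_i$ be the $\alpha$-th and $\beta$-th selected configurations of
window $i$, counted in the order of the chain. By the first restriction, a
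single word $v$ satisfies $c_i\cdot v=d_i$ for all $i$.

All these configurations are good. Together with the third restriction and the
choice of $\alpha,\beta$, this lets us write
\[
 c_i=c(K,\bar a,\bar x_i),\qquad d_i=c(K,\bar a',\bar y_i)
\]
for a single $c$ and a fixed enumeration of $K$. Here $\bar a,\bar a'$ list the
distinct values in $C\setminus K$, and $\bar x_i,\bar y_i$ list those outside
$C$. Corresponding entries have the same colour. All the tuples
$\bar a,\bar a',\bar x_1,\dots,\bar x_t,\bar y_1,\dots,\bar y_t$ are pairwise
disjoint: within a window by Step~2, and between windows by the sunflower
property. In particular, the $c_i$ form a symmetric family.

\emph{Step 4: the way back.} Given $\gamma$, there is a renaming $\rho$ that
fixes $K$ pointwise, swaps $\bar a$ with $\bar a'$, and maps
$\bar x_i\mapsto\bar y_i$ and $\bar y_i\mapsto\bar x_{\gamma(i)}$. Then
$\rho(c_i)=d_i$ and $\rho(d_i)=c_{\gamma(i)}$. The word $u=v\,\rho(v)$ satisfies
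\[
 c_i\cdot u=d_i\cdot\rho(v)=\rho(c_i\cdot v)=\rho(d_i)=c_{\gamma(i)}
\]
for all $i$. \qed
\end{proof}

The next lemma makes these permutations visible in the language, using contexts
of fixed length.

\begin{lemma}\label{lem:count}
After possibly complementing $L$, there are $\lambda,\lambda'$ with the
following property. For all positive integers $t_1,\dots,t_g$ there are $\pi$,
a word $u$, and words $e_a\in D^\lambda$ and $z_a\in D^{\lambda'}$ such that
\[
 e_au^iz_a\in L_\pi\iff t_a\mid i\qquad(1\le a\le g,\ i\ge0).
\]
\end{lemma}
\begin{proof}
There is a constant $\kappa$, depending only on $\A$, such that reachable
configurations are reached, and inequivalent ones are separated, by words of
length at most $\kappa$. Indeed, a longer word has a factorisation $w_1w_2w_3$
with $w_2$ nonempty such that a renaming $\rho$ maps the configuration (or pair)
after $w_1w_2$ to the one after $w_1$. Then $\rho^{-1}(w_1)w_3$ is a shorter
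reaching word, or $w_1\rho(w_3)$ is a shorter separating word, respectively.

Take a family of size $t$ from Lemma~\ref{lem:perm}. Let $\tau_{ij}$ be the
renaming that swaps $\bar x_i$ with $\bar x_j$ and fixes everything else. Let
$z$ separate $c_1$ from $c_2$, with $|z|\le\kappa$. Let $I$ be the set of all
$i\ge3$ such that no entry of $\bar x_i$ occurs in $z$, so that
$|I|\ge t-2-\kappa$. For $i,j\in I$ the renaming $\tau_{ij}$ fixes $z$. Hence
all $c_i$ with $i\in I$ give the same answer $\chi$ on $z$. One of $c_1,c_2$,
say $c_1$, gives the opposite answer. Let $e$ reach $c_1$, with $|e|\le\kappa$.

Some triple $(|e|,|z|,\chi)$ occurs for infinitely many $t$, and we consider
only these $t$. This fixes $\lambda$ and $\lambda'$. After complementing if
necessary, $\chi$ is ``reject''.

For $i\in I$, the word $\tau_{1i}(e)$ reaches $c_i$, and $\tau_{1i}(z)$ is
accepted from $c_i$. It is rejected from every $c_j$ with
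$j\in I\setminus\{i\}$, since $\tau_{1i}$ fixes $c_j$. For large $t$, choose a
permutation with disjoint cycles of lengths $t_1,\dots,t_g$ inside $I$, and a
word $u$ that induces it. Finally put $e_a=\tau_{1i}(e)$ and
$z_a=\tau_{1i}(z)$ for some $i$ on the $a$-th cycle. \qed
\end{proof}

We now encode arithmetic. As in~\cite{JLMR}, commutation is used to produce
powers of a word. A solution need not use the words of Lemma~\ref{lem:count}, so
the constraints themselves must enforce the periodic behaviour.

\begin{proof}[of Theorem~\ref{thm:dichotomy}]
Assume (a). Then (c) follows from Lemma~\ref{lem:closure} and
Theorem~\ref{thm:dec}. The residuals $(eu^i)^{-1}L_\pi$ take at most
$N=\ind_L(2)$ values, and each determines the next. So (b) holds with $m=N!$.

Assume that (a) fails. Lemma~\ref{lem:count} with $t_1=2m$ refutes (b). To
refute (c), we reduce from solvability, in positive integers, of systems of
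conditions
\[
 t_a=1,\qquad t_a+t_b=t_c,\qquad \operatorname{lcm}(t_a,t_b)=t_c .
\]
This is undecidable, since Hilbert's tenth problem is~\cite{Mat}. Indeed,
$\operatorname{lcm}(t,t+1)=t^2+t$ defines squaring (an idea going back
to~\cite{Rob}), and squaring with addition defines multiplication. Complement
$L$ if Lemma~\ref{lem:count} requires it.

Take new parameters $\#\ne\dagger$ and a variable $\uu$ that lies neither in
$D^*\#D^*$ nor in $D^*{\dagger}D^*$. For each unknown $t_a$ introduce variables
$\x_a,\y_a$ with
\[
 \x_a=\y_a\#,\qquad \x_a\,\uu\#=\uu\#\,\x_a .
\]
The word $\uu\#$ contains exactly one $\#$, so it is primitive. The equations
therefore say that $\x_a=(\uu\#)^{t_a}$ for some $t_a\ge1$. We express $t_a=1$
by $\y_a=\uu$, and addition by $\x_a\x_b=\x_c$.

For each $a$ take new tuples of parameters $\bar e_a$ and $\bar z_a$, of lengths
$\lambda$ and $\lambda'$. Write $\tilde w$ for $w$ with $\#$ and $\dagger$
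deleted, and put
\begin{align*}
 M_a&=\{w:\bar e_a\tilde w\bar z_a\in L\},\\
 N_a&=D^*{\dagger}D^*\cap
   \bigl(M_a\mathbin{\triangle}(D\setminus\{\dagger\})^*{\dagger}M_a\bigr),\\
 \operatorname{First}(M)&=M\setminus M\#D^* .
\end{align*}
All these languages are obtained effectively from $L$ by (R1)--(R4). We express
$\operatorname{lcm}(t_a,t_b)=t_c$ by
\begin{align}
 \y_d&\in\operatorname{First}(M_d) &&\text{for }d\in\{a,b\},\label{c1}\\
 \x_d{\dagger}\x_c&\notin N_d\#D^* &&\text{for }d\in\{a,b\},\label{c2}\\
 \y_c&\in\operatorname{First}(M_a\cap M_b),\label{c3}
\end{align}
using an auxiliary variable for the left side of~\eqref{c2}.

Consider any assignment that satisfies the earlier constraints, and let $s_d(i)$
be the truth value of $\bar e_d\uu^i\bar z_d\in L_\pi$. Condition~\eqref{c1}
says that $t_d$ is the least positive $i$ for which $s_d(i)$ holds. The prefixes
of $\x_d{\dagger}\x_c$ that contain $\dagger$ and are followed by $\#$ are the
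words $\x_d{\dagger}(\uu\#)^{i-1}\uu$ with $1\le i\le t_c$. So~\eqref{c2} says
that $s_d(t_d+i)=s_d(i)$ for these $i$. Condition~\eqref{c3} says that $t_c$ is
the least positive $i$ for which both $s_a(i)$ and $s_b(i)$ hold.

The first two conditions imply that, for $1\le i\le t_c$, the value $s_d(i)$ is
true exactly when $t_d\mid i$. The third then gives
$t_c=\operatorname{lcm}(t_a,t_b)$. Thus every solution of the constraint solves
the arithmetic system. Conversely, given a solution of the system, take
$\pi,u,e_a,z_a$ from Lemma~\ref{lem:count}, and two distinct letters
$\#,\dagger$ that do not occur in $u$. Then $s_d(i)$ holds exactly when
$t_d\mid i$, and all conditions are met. \qed
\end{proof}

\subsubsection*{Nondeterministic single-use automata}
PAs are nondeterministic, so it is natural to ask whether single-use automata
may be nondeterministic too. They may not.

\begin{theorem}\label{thm:nondet}
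Over an infinite set with equality alone, satisfiability is undecidable for
constraints given by single-use automata extended with \textbf{choose}.
\end{theorem}

\section{Conclusion and Future Work}\label{sec:concl}

Equations over sequences can be combined with locally bounded register automata
over every decidable element theory. For deterministic equality automata, no
larger robust class is decidable. For single-use automata over the usual
arithmetic theories we have determined the exact complexity.

Three questions remain. Our maximality proof permutes values freely, so it does
not apply to order automata, and we do not know the exact boundary for them. The
algorithm of Theorem~\ref{thm:dec} terminates on all locally bounded inputs, but
we do not know whether local boundedness is itself decidable. Finally,
Lemma~\ref{lem:higman} gives no useful complexity bound for order automata over
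an arbitrary element theory.

\appendix

\section{Proofs of Section~\ref{sec:models}}

\begin{proof}[of Lemma~\ref{lem:closure}]
Between two consumed letters, and after the end of the input, the registers
range over at most $k+2$ values. A deterministic run that spends more than
$|Q|(k+2)^{k+1}$ steps in such a phase therefore diverges. With a counter in the
finite control we can make every run read the whole input and then halt. Now
complementation swaps the two answers, and intersection is a product.

For a quotient we simulate reading $p$. The control remembers which registers
hold this letter, and we substitute $p$ for them in tests. For (R3) and for
$(D\setminus\{p\})^*pL$ we skip the appropriate letters. For $LpD^*$, at every
letter $p$ we first simulate the end of the input on a copy of the registers.

For local boundedness, let $f=\ind_L$. The index of an intersection is at most
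the product of the indices. The bound $f(n)$ holds for the complement, for
$Lp^{-1}$, and for (R3), where we delete $p$ from the $u_i$. For $p^{-1}L$ we
get $f(n+1)$ by adding $p$ to the $u_i$. The residual of $LpD^*$ by $w$ is $D^*$
or $(w^{-1}L)pD^*$, which gives $f(n)+1$. The residual of
$(D\setminus\{p\})^*pL$ by $w$ is either this language itself or $v^{-1}L$,
where $v$ is the part of $w$ after the first $p$. Such a $v$ is a product of the
$u_i$ and of their parts after the first $p$, which gives $f(2n)+1$. \qed
\end{proof}

\section{Proofs of Section~\ref{sec:solve}}

\begin{proof}[of Lemma~\ref{lem:higman}]
For an equality automaton, put an arbitrary linear order on $D$. It is used only
in the analysis. Fix the truth values of the atoms that mention no register;
there are finitely many cases. Runs now depend only on the colours and the order
of the letters, so they make sense over any coloured linear order.

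Consider pairs $(O,c)$, where $O$ is a finite coloured linear order and $c$ is a
\emph{snapshot} over $O$. A snapshot consists of a state, the contents of all
registers, and a bit recording whether the input was found exhausted. Write
$(O,c)\preceq(O',c')$ if an embedding of coloured orders maps $c$ to $c'$.
Encode a pair by its state, its bit, and the word of colours of $O$, with each
position marked by the registers that hold it. The subword order over a finite
alphabet is a well-quasi-order~\cite{Hig}, and hence so is $\preceq$.

Let $U_i$ contain $(O,c)$ if $c$ is reachable in at most $i$ instructions using
letters from $O$. These sets are upward closed and increase with $i$, so
$U_i=U_{i+1}$ for some $i$. From then on the sequence is constant, because each
set is obtained from the previous one by the same operation. We can find such an
$i$ effectively. If $(O,c)\in U_{i+1}\setminus U_i$, then restricting $O$ to the
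letters of a witnessing run gives another such pair with $|O|\le i+1$, so a
finite search decides whether $U_i=U_{i+1}$.

The letters of an accepting run, under any $\pi$ with the chosen truth values,
form a finite coloured order. So there is also an accepting run with at most $i$
instructions. Its existence is a finite disjunction of quantifier-free formulas
in the parameters and the letters read, which we decide in $T$. \qed
\end{proof}

\section{Proofs of Section~\ref{sec:su}}

The next proof uses the usual small-alphabet and order-type arguments for
register automata~\cite{KF,ST}. For related work on arithmetic guards with
parameters, see~\cite{FJL} and the LRA case in~\cite{JLMR}.

\begin{proof}[of Lemma~\ref{lem:space}]
By Savitch's theorem we may use nondeterminism. Guess the truth values of the
atoms that mention no register. Every check on $\pi$ below includes these truth
values.

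\emph{Equality automata.} Fix $\pi$. Keep $m+2$ elements of each colour, or all
of them if there are fewer. Any run can be replayed over the kept elements,
preserving the colours of the registers and the equalities between them. Indeed,
at most $m+1$ values are stored at any time. So whenever the original run reads
a letter that is not stored, the replayed run can read an unstored letter of the
same colour.

Guess a number between $0$ and $m+2$ for each of the at most $2^s$ colours.
Check in $T$ that some $\pi$ has at least that many distinct elements of each
colour. The formula has size polynomial in $m$ and $2^s$. Then search for an
accepting run over this finite coloured alphabet.

\emph{Order automata.} We guess and verify a coloured order $O$ made of
individual points and \emph{dense parts}. A dense part is a copy of $\mathbb Q$
in which every colour that occurs is dense. We ensure two properties.
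\begin{itemize}
\item If $O$ passes verification, then each finite suborder of $O$ embeds in
$D$, coloured under some $\pi$.
\item For every $\pi$, some $O$ passes verification and embeds all finite
suborders of $D$ coloured under $\pi$.
\end{itemize}
It then suffices to search for an accepting run over $O$. For this we store the
state and the order of the nonempty registers. For each such register we also
store its individual point, or its dense part and colour. By density, this
description determines which descriptions can follow it. Points and dense parts
will have names of polynomial length, so the search takes space polynomial in
$m$ and $s$.

\emph{The reals.} This case includes LRA. The unary atoms are sign conditions on
polynomials $f(x,\bar p)$ whose degrees in $x$ sum to at most $s$. Under any
$\pi$, the line splits into at most $2s+1$ points and open intervals on which
all signs are constant. Guess this list with its signs, and obtain $O$ by
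turning the intervals into dense parts.

Verify that there are $\pi$ and increasing sample points, one per list entry,
with the guessed signs. Require also that every polynomial with sign zero on an
interval vanishes at $x=0,\dots,s$, and thus identically. This is an existential
sentence of polynomial size, and the existential theory of the reals is in
\PS~\cite{Can}. A correct guess passes. If a guess passes, then by continuity
the signs are constant near the sample point of each interval, so $O$ embeds in
the coloured line.

\emph{The integers.} Let $M$ be the product of all moduli. An inequality
$ax+t(\bar p)\le0$ with $a\ne0$ is equivalent to $x\le e$ or to $x\ge e$. Here
$e$ is a new parameter, defined by two linear inequalities, which we call a
\emph{cut point}. Guess the order of the cut points, with ties, and the residues
modulo $M$ of all parameters. The colour of an integer is now determined by its
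residue and its position relative to the cut points. Congruences that mention no
register are decided by the residues, and we check them against the initial
guess.

Write each parameter as $My_i$ plus its residue. The valuations that fit our
guesses are then the integer solutions of a system $Ay\le b$ of polynomial size.
Every such solution has the form $y_0+v$, where $y_0$ is an integer solution of
polynomial bit size and $v$ is integral with $Av\le0$. To see this, recall that
the polyhedron equals $\operatorname{conv}(V)+\operatorname{cone}(W)$ for finite
sets of vectors of polynomial bit size~\cite[Theorem~10.2]{Sch}, where $W$ can
be taken integral. By Carath\'eodory's theorem, the conic part of $y$ is a sum
$\sum_i\mu_iw_i$ with at most $\dim y$ terms. Put
$v=\sum_i\lfloor\mu_i\rfloor w_i$.

Adding $v$ does not shorten any gap between consecutive cut points, since their
order is part of the system. Call a gap \emph{wide} if $v$ lengthens it. The
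unbounded intervals also count as wide. Guess $y_0$ and the set of wide gaps.
Verify that $Ay_0\le b$, and check by linear programming that some $v$ with
$Av\le0$ has exactly these wide gaps. Such a $v$ can be scaled to be integral.

Obtain $O$ from the integers, coloured under $y_0$, by replacing each wide gap
with a copy of $\mathbb Q$ in which every residue modulo $M$ labels a dense set.
The residue and the gap determine the colour. The cut points and the points of
the other gaps have polynomial bit size. Adding $v$ moves cut points by
multiples of $M$, so it leaves the colouring of the other gaps unchanged. Hence
every finite suborder of $O$ embeds in the integers coloured under $y_0+\mu v$
for a large integer $\mu$. Conversely, every finite suborder of the integers
coloured under $y_0+v$ embeds in $O$. These are the two required properties.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:complexity}(c)]
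Represent a finite alphabet by pairwise distinct parameters. Without registers
we can then express nonemptiness of an intersection of DFAs, which is
\PS-hard~\cite{Koz}.

For \ES-hardness, take a deterministic Turing machine that uses $2^\ell$ cells,
with $\ell$ polynomial in the length of its input. Its configurations are words
of length $2^\ell$ over a finite alphabet $\Sigma$. Symbol $i$ of a
configuration is determined by symbols $i-1,i,i+1$ of the previous one. Consider
the constraint
\[
 \x\in\#\Sigma^*\ \wedge\ \x\y=\y\x\ \wedge\ \y\in L(\A).
\]
Since $\x$ is primitive, $\y$ is a power of $\x$. The automaton $\A$ keeps two
$\ell$-bit counters, one for the current copy of $\x$ and one for the position
in the current configuration. It checks that there are exactly $2^\ell$ copies.
It also checks that each copy consists of blocks of length $2^\ell$, of which
the first is the initial configuration and the last contains the accepting
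state. In copy $i$ it verifies symbol $i$ of every block after the first against
the preceding block. Since all copies are equal, the constraint is satisfiable
exactly when the machine accepts.

A bit is stored as the emptiness or nonemptiness of a register $r$. It is set by
$r:=\curr$, inspected by the test $r=r$, and restored after inspection. So the
counters can be incremented and compared after each letter by a single-use
program of polynomial size. \qed
\end{proof}

\section{Proofs of Section~\ref{sec:undec}}

\begin{proof}[of Theorem~\ref{thm:nondet}]
Equations with register automata over an infinite set with equality are
undecidable~\cite[Section~6]{JLMR}. Take an instance. We may assume that its
equations contain only variables, and that every variable has a membership
condition. Let $\#$ be a new parameter. A \emph{block} is a word $dv\#$ in which
$d$ is a letter, called the \emph{head}, and $dv$ contains no $\#$.

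Replace each automaton $\A$ by an automaton $\A'$ that accepts only products of
blocks and simulates $\A$ on their heads. As in the proof of
Theorem~\ref{thm:transfer}, it duplicates a nonempty register $r$ before every
use. To do so it skips nondeterministically to a later letter of the current
word $v$, checks $\curr=r$, and loads $\curr$ into $r$ and a spare register. At
each \textbf{read} of $\A$ it guesses whether the current block is the last. If
so, it completes the simulation within this block and then verifies the guess.
Otherwise it moves to the next head. Before the first block all registers are
empty, so no duplication is needed there. Thus $\A'$ obeys the single-use rule.

Taking heads is a morphism on products of blocks. It therefore maps solutions of
the new instance to solutions of the old one. Conversely, take a solution of the
old instance and an accepting run for each membership condition. Choose $\#$
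outside the solution. Let $v$ list all letters of the solution, and repeat this
list more often than the total number of duplications needed for these runs.
Then the morphism $d\mapsto dv\#$ maps the solution to a solution of the new
instance. \qed
\end{proof}

\end{document}
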